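\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\mathrm d_{\mathrm H}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Select}{\texttt{Select}}
\newcommand{\Patchwork}{\texttt{Patchwork}}

\title{The cost of privacy in manifold learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ i.i.d.\ points on an unknown $d$-dimensional $\mathcal C^k$ manifold in $\R^D$, we study the estimation of the manifold under $(\eps,\delta)$-differential privacy. With $\ell=\log(1/\delta)$, we show that the minimax Hausdorff rate is
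$(\ell/(n\eps))^{k/d}(1+D/\ell)^{k/(2(k+d))}$.
The upper and lower bounds match up to constants in $n,D,\eps$ and $\delta$ whenever $2\log n\le\ell\lesssim D+\log(n\eps)$. The required sample size thus grows like $D^{d/(2(k+d))}$, which is unbounded but polynomially smaller than the usual $\sqrt D$. The estimator runs in polynomial time and allows for self-intersections. For $d\ge3$, we also determine the minimax Wasserstein error of private synthetic data on an unknown manifold.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{Two curses of dimensionality}
Low intrinsic dimension removes the statistical curse of dimensionality. A $d$-dimensional $\mathcal C^k$ submanifold of $\R^D$ can be recovered from $n$ sample points with Hausdorff error $(\log n/n)^{k/d}$, whatever the value of $D$ \cite{GPVW,KZ,AL}.

Differential privacy brings a second curse. Even for the mean of a distribution on the unit ball of $\R^D$, a private estimator needs about $\sqrt D$ observations \cite{BUV,SU}. Singhal and Steinke \cite{SS} asked whether low-dimensional structure can be learned privately, so as to avoid this cost. They showed that it can when the structure is linear: a subspace is recovered exactly from a number of points that does not depend on $D$.

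\paragraph{The nonlinear problem}
What happens for curved structures has remained open. Gao, Hung, Wu and Yu \cite[Section~6]{GHWY}, in their work on private score estimation, raise the problem of quantifying the error incurred when the geometry of an unknown manifold is learned under privacy constraints. In the literature on synthetic data, the manifold setting was proposed in \cite[Remark~9.8]{BSV}, and the optimal dependence on the ambient dimension for low-dimensional data is listed as open in \cite[Section~1.2]{HSVZ}.

\subsection{Contribution}

\subsubsection*{Informal results}
We determine the cost of learning a smooth manifold under approximate differential privacy. Write $\ell:=\log(1/\delta)$ and
\begin{equation}\label{eq:rate}
\rho:=\Bigl(\frac{\ell}{n\eps}\Bigr)^{k/d}\Bigl(1+\frac D\ell\Bigr)^{\frac{k}{2(k+d)}} .
\end{equation}
The following holds when $2\log n\le\ell\lesssim D+\log(n\eps)$. The infima range over all $(\eps,\delta)$-private estimators, and the constants are free of $n,D,\eps,\delta$.

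\smallskip\noindent\textit{(Manifold estimation)} For all $d\ge1$ and $k\ge2$, the support $M$ of the distribution $P$ satisfies
\begin{equation*}
\inf_{\hat M}\sup_P\E\,\dH(\hat M,M)\asymp\rho\wedge1. \tag{Theorem~\ref{thm:H}}
\end{equation*}

\noindent\textit{(Synthetic data)} For all $d\ge3$ and $k\ge2$,
\begin{equation*}
\inf_{\hat P}\sup_P\E\,W_1(\hat P,P)\asymp\bigl((n\eps)^{-1/d}+\rho\bigr)\wedge1. \tag{Theorem~\ref{thm:W}}
\end{equation*}

\paragraph{Consequences}
In this range, a small Hausdorff error $\xi$ is attainable if and only if, up to constants,
\[
n\ \gtrsim\ \frac\ell\eps\,\Bigl(1+\frac D\ell\Bigr)^{\frac d{2(k+d)}}\,\xi^{-d/k}.
\]
Hence the dimension-free guarantee for subspaces fails for every finite order of smoothness. On the other hand, the exponent of $D$ is always below $1/2$. It equals $1/6$ for $\mathcal C^2$ curves and $1/4$ for $\mathcal C^2$ surfaces, and it tends to $0$ as $k\to\infty$.

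The lower bounds use embedded manifolds, while the upper bounds allow arbitrary self-intersections. Self-intersections therefore have no effect on the rate.

\subsection{Related works}

\paragraph{Private learning of low-dimensional structure}
\begin{itemize}
\item \textit{(Manifolds)} The closest work is that of Wu, Sun and Yao \cite{WSY}, who privately project a public query point onto a nearby unknown $\mathcal C^2$ manifold of positive reach. They allow measurement noise, which we do not. Without noise, their bound at the best bandwidth is $(\sqrt{D\ell}/(n\eps))^{2/(d+1)}$, and it requires $n\eps\gtrsim\sqrt{D\ell}$. For $k=2$, the rate \eqref{eq:rate} improves both the exponent of $n$ and the required power of $D$. Manifold estimation from statistical queries is studied in \cite{AK}.
\item \textit{(Subspaces)} Approximately low-rank data are treated in \cite{SS,Ts}, under conditions on singular value gaps.
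\item \textit{(Synthetic data)} The rate $(n\eps)^{-1/d}$ on a known cube is due to \cite{BSV,HVZ}. For unknown supports, guarantees with the intrinsic dimension in the exponent appear in \cite{Don,HSVZ,He,ZAYA}. We know of no earlier result identifying how the cost of $D$ depends on the smoothness of the support.
\end{itemize}

\paragraph{Techniques}
The algorithm uses subsample-and-aggregate \cite{NRS}, the choosing mechanism \cite{BNS}, propose-test-release \cite{DL}, and averaging with friendship weights \cite{FC}. Locating a cluster after a random projection, then averaging it in the original space, comes from private clustering \cite{NSV,GKM}. Random projections of manifolds are studied in \cite{BW}. Accepting a patch when a thin slab around it holds enough data, with a proof based on the bounded number of sheets, is a technique of Aamari and Berenfeld \cite{AB} for $k=2$. Lemma~\ref{lem:slab} is a version for polynomial patches.

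The lower bounds use tracing \cite{BUV,DSSUV,PTU} combined with group privacy as in \cite{SU}, packing \cite{HT}, and the private Assouad method \cite{ASZ}. The new ingredient on both sides is a two-scale construction, which produces the exponent of $D$ (Section~\ref{sec:idea}).

\section{Geometric and statistical model}

\subsection{Immersed manifolds}
Fix integers $d\ge1$, $k\ge2$ and a real $L\ge1$. We write $|\cdot|$ for Euclidean norms, $B_r$ for the open ball of radius $r$ about $0$ in $\R^d$, and $\mathcal H^d$ for Hausdorff measure.

\begin{definition}[Model]
For $D>d$, let $\mathcal P_D$ be the set of probability measures $P$ on $\R^D$ whose support $M$ lies in $\{|x|\le L\}$ and has a family of at most $L$ \emph{charts} $\Psi:B_2\to M$ of class $\mathcal C^k$ such that
\begin{itemize}
\item[i)] $\|\dd^j\Psi\|_{\rm op}\le L$ for $1\le j\le k$, and $|\Psi(v)-\Psi(v')|\ge|v-v'|/L$;
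\item[ii)] the sets $\Psi(B_1)$ cover $M$;
\item[iii)] $L^{-1}\mathcal H^d|_M\le P\le L\,\mathcal H^d|_M$.
\end{itemize}
\end{definition}

Throughout, $c,C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $d,k,L$. Since the charts are bi-Lipschitz,
\begin{equation}\label{eq:mass}
c\,\Psi_\#\Leb\le P\quad\text{for each chart},\qquad P\le C\sum_\Psi\Psi_\#(\Leb|_{B_1}).
\end{equation}

\begin{remark}[On the reach]
Images of distinct charts may cross or touch. For $L$ large enough, independently of $D$, the model contains the usual classes of $\mathcal C^k$ submanifolds of a fixed ball with reach bounded below \cite{AL}.
\end{remark}

\subsection{Statistical setting}
We observe $X_1,\dots,X_n$ i.i.d.\ from $P\in\mathcal P_D$. Two lists are \emph{neighbors} if they differ in at most one entry. A randomized estimator $\mathcal A$ is \emph{$(\eps,\delta)$-private} if
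\[
\Prob(\mathcal A(\mathbf x)\in O)\le e^\eps\,\Prob(\mathcal A(\mathbf x')\in O)+\delta
\]
for all events $O$ and all neighbors $\mathbf x,\mathbf x'\in(\R^D)^n$, whether or not they lie on a manifold. We always assume
\[
0<\eps\le1,\qquad 0<\delta\le n^{-2}.
\]
We use the following standard facts \cite{DR}.
\begin{itemize}
\item Privacy is preserved by post-processing. Under adaptive composition, the parameters add up.
\item If a real statistic changes by at most $\Delta$ between neighbors, adding Laplace noise $\Lap(\Delta/\eps)$ makes it $(\eps,0)$-private. The same holds coordinatewise for vectors, with the change measured in $\ell^1$ norm.
\item For $\eps<1$, two Gaussians with covariance $\varsigma^2I$ and means at distance at most $\Delta$ satisfy the privacy inequality when $\varsigma>\Delta\sqrt{2\log(1.25/\delta)}/\eps$.
\item If $\mathbf x,\mathbf x'$ differ in $g$ entries, then
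\begin{equation}\label{eq:group}
\Prob(\mathcal A(\mathbf x)\in O)\le e^{g\eps}\bigl(\Prob(\mathcal A(\mathbf x')\in O)+g\delta\bigr).
\end{equation}
\end{itemize}

\section{The \Patchwork{} algorithm}

\subsection{Fitting at one scale and releasing at another}\label{sec:idea}
We first explain the rate informally. A private estimator can only react to regions holding about $T\asymp\ell/\eps$ points. These have diameter $b\asymp(T/n)^{1/d}$. In such a region, polynomial interpolation locates a point of $M$ up to $b^k$, and a suitable average of $T$ interpolants has sensitivity $b^k/T$. Releasing this average would require noise of norm $b^k\sqrt{D/\ell}$.

We keep these averages secret, and fit one polynomial to $N=(h/b)^d$ of them over a region of diameter $h\ge b$. The bias grows to $h^k$, but the sensitivity falls to $b^k/(NT)$. A direct fit to the data would have sensitivity $h^k/(NT)$. The total error is
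\[
h^k+b^k(b/h)^d\sqrt{D/\ell},
\]
and its minimum over $h\ge b$ is of order $\rho$.

To carry this out, we must find local coordinates and tell nearby sheets of $M$ apart, with far fewer than $\sqrt D$ points. Both tasks are done in a random projection of dimension $O(\log n)$.

\subsection{Local votes and their aggregation}
From now on, \emph{polynomial} means a scalar or vector-valued polynomial on $\R^d$ of degree at most $k-1$. Let $q$ be the dimension of the space of scalar ones. A $q$-tuple in a cube $S$ is \emph{poised} if its Lagrange basis exists and is bounded by $C_*$ on $S$. We fix $C_*=C_*(d,k)$ so that a uniform random tuple is poised with probability at least $1/2$. We also fix one poised tuple in each cube, called its \emph{nodes}, and identify a polynomial with its $q$ nodal values.

The second half of the sample will be divided into $T$ groups.

\begin{definition}[Vote]
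Let $u:\R^D\to\R^d$ be linear, $S$ a cube, and $\mathcal C\subset u^{-1}(S)$. Suppose that a group has at least $q$ points in $\mathcal C$, and that the first $q$ of them, $x_1,\dots,x_q$, have images under $u$ that are poised in $S$. The \emph{vote} of this group on $\mathcal C$ is then the polynomial $p:\R^d\to\R^D$ with $p(u(x_i))=x_i$ for all $i$. Otherwise, the group abstains.
\end{definition}

The next two procedures take a list of $T$ entries, each a vector or an abstention. The privacy level $\eps_0$ is set in Section~\ref{sec:param}.

\begin{definition}[Selection]
For entries in $\R^{m'}$, the procedure $\Select(r,\alpha)$ runs $\lceil2/\alpha\rceil$ rounds. In each round, the \emph{score} $\mathrm{sc}(z)$ of a lattice point $z\in(r/\sqrt{m'})\Z^{m'}$ is the number of remaining vectors within $2r$ of $z$. The round draws a lattice point or a blank, with probabilities proportional to
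\[
e^{\eps_0\mathrm{sc}(z)}\mathbf 1_{\mathrm{sc}(z)\ge1}\quad\text{for }z,\qquad e^{3\eps_0\alpha T/4}\quad\text{for the blank}.
\]
If $z$ is drawn, it is output, and the vectors within $2r$ of it become abstentions.
\end{definition}

\begin{definition}[Core mean]
Given $r>0$ and a vector $y_t$ of the list, let $n_t^+$ and $n_t^-$ count the vectors of the list at distance $\le r$ and $>r$ from $y_t$. Put $w_t:=(n_t^+-n_t^--1)_+$. The \emph{weight} of the list is $W:=\sum_tw_t$. Its \emph{core mean} is $\mu:=W^{-1}\sum_tw_ty_t$, with $\mu:=0$ if $W=0$.
\end{definition}

\subsection{The estimator}
\Patchwork{} draws an $m\times D$ matrix $\Pi$ with i.i.d.\ $\mathcal N(0,1/m)$ entries, and proceeds as follows.

\medskip\noindent\textbf{Step 0 (Coordinates).}
Run $\Select(\gamma,\alpha_0)$ on $(\Pi X_i)_{i\le n/2}$, with $\lfloor n/2\rfloor$ in place of $T$. Let $E\subset\R^m$ be a subspace of dimension $m_0:=\lceil2/\alpha_0\rceil$ containing the output. Identify $E$ isometrically with $\R^{m_0}$, and let $A:\R^D\to\R^{m_0}$ be $\Pi$ followed by the orthogonal projection onto $E$.

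A \emph{box} is given by a set $I\subset\{1,\dots,m_0\}$ of size $d$, a cube $H$ of the grid $h\Z^I$, and a cube $H'$ of side $3\Lambda_1h$ with corners in $\Lambda_1h\Z^{I^c}$. All these cubes are half-open. We identify the box with $A^{-1}(H\times H')$, and write $u:=A_I$ for the coordinates of $A$ in $I$. Cutting $H$ into $N=(h/b)^d$ cubes $S$ of side $b$, with centers $c_S$, cuts the box into \emph{cells} $A^{-1}(S\times H')$.

Form $T$ groups of $s$ consecutive points from the second half of the sample. Run Steps 1 to 4 independently in each box.

\medskip\noindent\textbf{Step 1 (Coarse guides).}
Apply $\Pi$ to the nodal values of the votes on the box, and run $\Select(\Lambda_1h^k,\alpha)$ on the resulting vectors of $\R^{mq}$. The outputs are polynomials $\tilde p:\R^d\to\R^m$, called \emph{guides}.

\medskip\noindent\textbf{Step 2 (Fine anchors).}
Let $y_{t,S}\in\R^D$ be the value at $c_S$ of the vote of group $t$ on the cell over $S$. For each $S$, run $\Select(\Lambda_1b^k,\alpha)$ on $(\Pi y_{t,S})_{t\le T}$. The outputs are the \emph{anchors} of $S$.

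\medskip\noindent\textbf{Step 3 (Lifting).} For each guide $\tilde p$, do the following.
\begin{itemize}
\item[a)] Retain each $S$ that has an anchor within $\Lambda_2h^k$ of $\tilde p(c_S)$, and let $z_S$ be the first such anchor. Discard the guide if fewer than $N/2$ cubes are retained.
\item[b)] For each retained $S$, turn the $y_{t,S}$ with $|\Pi y_{t,S}-z_S|>2\Lambda_1b^k$ into abstentions. Compute the weight $W_S$ and core mean $\mu_S$ of the resulting list, with radius $10\Lambda_1b^k$.
\item[c)] Discard the guide if $\min_SW_S/T+\Lap(4/\eps_0)<\alpha^2T/16$.
\item[d)] Fit a polynomial to the retained pairs $(c_S,\mu_S)$ by least squares. Add independent $\mathcal N(0,\varsigma^2I_D)$ vectors to its nodal values on $H$. The result is a \emph{candidate} $\hat p$.
\end{itemize}

\noindent\textbf{Step 4 (Slab test).}
Cut $H$ into $J^d$ equal subcubes. For a candidate $\hat p$ and each subcube, count the points $X_i$, $i>n/2$, of the box such that $u(X_i)$ is in the subcube and $|X_i-\hat p(u(X_i))|\le\Lambda_3h^k$. Accept $\hat p$ if its nodal values are within $\Lambda_3h$ of each other and the smallest count plus $\Lap(1/\eps_0)$ is at least $\alpha_1T$.

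\medskip
The output $\hat M$ is the union of the accepted patches $\hat p(\overline H)$, projected onto the ball $\{|x|\le L\}$. If no patch is accepted, $\hat M:=\{0\}$. Empty boxes produce no guide and need not be visited.

\section{Optimal private manifold learning}

\subsection{Loss functions}
We write $\dH$ for the Hausdorff distance between nonempty compact sets. The Wasserstein distance is $W_1(P,Q):=\sup_f\int f\,\dd(P-Q)$, where $f$ ranges over $1$-Lipschitz functions. The minimax risks are
\[
\mathcal R_{\rm H}:=\inf_{\hat M}\sup_{P\in\mathcal P_D}\E\,\dH(\hat M,M),\qquad
\mathcal R_{\rm W}:=\inf_{\hat P}\sup_{P\in\mathcal P_D}\E\,W_1(\hat P,P),
\]
with infima over $(\eps,\delta)$-private estimators.

\subsection{Parameter settings and algorithmic guarantees}\label{sec:param}
We take
\begin{equation}\label{eq:param}
\begin{gathered}
(\eps_0,\delta_0)=(\eps/K,\delta/K),\qquad m=\lceil C_m\log n\rceil,\qquad T=\lceil C_T\ell/\eps_0\rceil,\qquad s=\lfloor n/(2T)\rfloor,\\
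b=s^{-1/d},\qquad h=b\,\bigl\lceil J(1+D/\ell)^{1/(2(k+d))}\bigr\rceil,\qquad
\varsigma=C_\varsigma\frac{b^k\sqrt\ell}{NT\eps_0}.
\end{gathered}
\end{equation}
The constants depend only on $d,k,L$. They are fixed in the appendix, in the order
\[
C_m,\ J,\ \gamma,\ \alpha_0,\ \Lambda_1,\ \alpha,\ \Lambda_2,\ \Lambda_3,\ \alpha_1,\ C_\varsigma,\ K,\ C_T .
\]

\begin{proposition}\label{prop:algo}
There is $c_*=c_*(d,k,L)>0$ such that the following holds when $n\ge2$ and $\rho\le c_*$. \Patchwork{} is $(\eps,\delta)$-private and uses at most $n^C$ real arithmetic operations and random draws. For all $P\in\mathcal P_D$, with probability at least $1-n^{-k}$,
\[
\dH(\hat M,M)\le C\rho .
\]
\end{proposition}

\subsection{Main results}
The upper bounds below hold for all $n\ge2$, $\eps\le1$ and $\delta\le n^{-2}$. For the lower bounds, we fix $a>0$ and assume
\begin{equation}\label{eq:range}
L\ge L_0(d,k),\qquad n\ge n_0(d,k),\qquad \ell\le a\bigl(D+\log(n\eps)\bigr).
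\end{equation}
Their constants may depend on $a$. The proofs are in Appendix~\ref{app:main}.

\begin{theorem}[Private manifold estimation]\label{thm:H}
We have $\mathcal R_{\rm H}\le C(\rho\wedge1)$. Under \eqref{eq:range}, we also have $\mathcal R_{\rm H}\ge c(\rho\wedge1)$.
\end{theorem}

For constant $\eps$ and $\delta=n^{-2}$, this covers every $D>d$. The rate is then $(\log n/n)^{k/d}$, as without privacy, as long as $D\lesssim\log n$. Beyond that point it grows as a power of $D$.

\begin{theorem}[Private synthetic data]\label{thm:W}
Let $d\ge3$ and $\rho':=((n\eps)^{-1/d}+\rho)\wedge1$. Then $\mathcal R_{\rm W}\le C\rho'$. Under \eqref{eq:range}, we also have $\mathcal R_{\rm W}\ge c\rho'$.
\end{theorem}

The first term of $\rho'$ is incurred even if $M$ is known, and the second is the cost of not knowing it. The estimator is a finitely supported measure, from which any number of synthetic records can be drawn with no further privacy loss.

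\section{Discussion and open questions}

\subsection{Very small $\delta$}
We do not determine the rate when $\ell\gg D+\log(n\eps)$. In particular, we do not treat pure privacy, which is the setting of \cite{BSV,HSVZ}.

\subsection{Noise and implementation}
Our observations lie exactly on $M$. Noise of amplitude much larger than $b^k$ would inflate the sensitivity of the fine-scale votes, and the optimal rate in that case is open. The algorithm also requires $d,k,L$ as input, and the exponent in its running time depends on them. A practical and adaptive version remains to be found.

\appendix

\section{Geometry of projected manifolds}

In Appendices A to C we assume $\rho\le c_*$, where $c_*$ is chosen after all other constants. By \eqref{eq:rate} and \eqref{eq:param}, $n$ and $s$ are then as large as we wish, $h$ is as small as we wish, and
\[
h^k\asymp\rho,\qquad D\le n^{2(k+d)/d},\qquad\delta_0\le\eps_0,\qquad\log(1.25/\delta_0)\le2\ell,\qquad\eta:=n^{-k}\le b^k .
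\]
An event is \emph{negligible} if its probability is at most $n^{-3k-3}$.

\subsection{Random projection}
Let $\mathcal D$ be the set of vectors $\partial^\beta\Psi(v)$, for all charts $\Psi$, points $v\in B_2$ and multi-indices $0\le|\beta|\le k-1$. Let $\mathcal S$ be the set of linear combinations of at most $C_0$ elements of $\mathcal D$ with coefficients in $[-C_0,C_0]$. We fix $C_0=C_0(d,k)$ so large that $\mathcal S$ contains the following vectors, and the difference of any two of them:
\begin{itemize}
\item elements of $\mathcal D$, and derivatives $\dd\Psi(v)e$ with $|e|=1$;
\item values on $B_2$ of Taylor polynomials of charts, of degree at most $k-1$;
\item values on a cube of polynomials interpolating points of $M$ at a poised tuple of that cube.
\end{itemize}

\begin{lemma}
For $C_m$ large enough, outside a negligible event,
\begin{equation}\label{eq:JL}
|w|/2-\eta\le|\Pi w|\le2|w|+\eta\qquad\text{for all }w\in\mathcal S .
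\end{equation}
\end{lemma}

\begin{proof}
Elements of $\mathcal D$ are bounded and Lipschitz in $v$. So $\mathcal S$ is covered by boundedly many $C$-Lipschitz images of bounded sets of bounded dimension. It thus has a net of mesh $\eta/(4\sqrt D)$ and size at most $n^C$. For fixed $w$, the chi-square tail bound gives $|w|/2\le|\Pi w|\le2|w|$ with probability at least $1-2e^{-cm}$. Take a union bound over the net and the $D$ basis vectors. The latter give $\|\Pi\|_{\rm op}\le2\sqrt D$, which extends the bounds from the net to $\mathcal S$ with additive error $\eta$.
\end{proof}

\subsection{Polynomial estimates}

\begin{lemma}\label{lem:norming}
Let $\vartheta:=\min(1/4,1/L)$. There are an integer $J$ and a constant $C$ such that the following holds for any cube $H$ cut into $j^d$ equal subcubes, with $j\ge J$.
\begin{itemize}
\item[(i)] If $U\subset H$ meets at least $\vartheta j^d$ subcubes, then $\sup_H|p|\le C\sup_U|p|$ for all polynomials $p$.
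\item[(ii)] The least squares polynomial fitted to values $\mu_S$ at the centers of at least half of the subcubes is $\sum_S\omega_S(\cdot)\mu_S$. The scalar polynomials $\omega_S$ do not depend on the values, and $|\omega_S|\le Cj^{-d}$ on $H$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling and by taking inner products with unit vectors, we may assume that $H$ is the unit cube and $p$ is scalar with $\sup_H|p|=1$. Such $p$ form a compact, uniformly Lipschitz family, and each has a null zero set. Hence there is $c>0$ with $\Leb(H\cap\{|p|\le2c\})<\vartheta$ for all of them. Choose $J$ so that they oscillate by at most $c$ on each subcube. Then $\{|p|\le c\}$ meets fewer than $\vartheta j^d$ subcubes, which gives (i).

In the setting of (ii), it follows that $|p|>c$ at $j^d/4$ of the given centers at least. In the monomial basis, the Gram matrix therefore has smallest eigenvalue at least $c'j^d$. The normal equations give (ii).
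\end{proof}

\subsection{Sheets and slabs}
In this subsection we assume \eqref{eq:JL}, and $u:\R^D\to\R^d$ is $\Pi$ followed by a linear map of norm at most $1$.

\begin{lemma}[Sheets]\label{lem:sheet}
Let $\Psi$ be a chart, $g:=u\circ\Psi$ and $v_0\in B_1$. Assume that the smallest singular value of $\dd g(v_0)$ is at least $\lambda>0$. There are $c,C$, depending also on $\lambda$, such that the following holds for $h$ small enough in terms of $d,k,L,\lambda$. On any cube $H\ni g(v_0)$ of side $h$, there is a $C$-Lipschitz map $F:H\to M$ with
\begin{itemize}
\item[(i)] $u\circ F=\mathrm{id}$, and $F(g(v))=\Psi(v)$ whenever $|v-v_0|<c$ and $g(v)\in H$;
\item[(ii)] $F_\#\Leb\le CP$;
\item[(iii)] on each cube $S\subset H$ of side $r\ge b$, $F$ is within $Cr^k$ of a polynomial.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:JL}, $g$ is $C$-Lipschitz and $\|\dd g(v)-\dd g(v_0)\|_{\rm op}\le2L|v-v_0|+\eta$. This is at most $\lambda/2$ on a ball of radius $c$ about $v_0$. So $g$ maps this ball injectively onto a set containing the open ball of radius $\lambda c/2$ about $g(v_0)$, with $(2/\lambda)$-Lipschitz inverse. Set $F:=\Psi\circ g^{-1}$ on $H$. Then (i) holds, and (ii) follows from \eqref{eq:mass}.

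For (iii), let $Q$ be the Taylor polynomial of $\Psi$ of degree $k-1$ at $v_1:=g^{-1}(c_S)$, where $c_S$ is the center of $S$. By \eqref{eq:JL}, $u\circ Q$ has bounded coefficients. Its differential at $v_1$ is $\dd g(v_1)$, whose singular values are at least $\lambda/2$. By the inverse function theorem, $G:=Q\circ(u\circ Q)^{-1}$ is defined on a ball of fixed radius about $c_S$, with derivatives of orders $1$ to $k$ bounded by $C$.

For $w\in S$ and $v=g^{-1}(w)$, we have $|v-v_1|\le Cr$. Hence $|F(w)-Q(v)|\le Cr^k$, and $|w-u(Q(v))|\le Cr^k$ by \eqref{eq:JL}. Since $Q(v)=G(u(Q(v)))$, we get $|F(w)-G(w)|\le Cr^k$. A Taylor expansion of $G$ at $c_S$ concludes.
\end{proof}

\begin{lemma}[Slab test]\label{lem:slab}
Let $H$ be a cube of side $h$, and $\hat p$ a polynomial with nodal values within $\Lambda_3h$ of each other. Assume that each of the $J^d$ subcubes of $H$ contains $u(x)$ for some $x\in M$ with $|x-\hat p(u(x))|\le\Lambda_3h^k$. Then every point of $\hat p(\overline H)$ is within $Ch^k$ of $M$.
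\end{lemma}

\begin{proof}
Pick one such $x$ per subcube. At least $J^d/L$ of them can be written $x_i=\Psi(v_i)$, with $v_i\in B_1$ and a common chart $\Psi$. Since $\hat p(H)$ has diameter at most $Ch$, we have $|v_i-v_1|\le L|x_i-x_1|\le Ch$. Put $g:=u\circ\Psi$ and $U:=\{g(v_i)\}_i$. Lemma~\ref{lem:norming}(i) applies to $U$.

For a unit vector $e\in\R^d$, the affine function $w\mapsto\langle e,w-g(v_1)\rangle$ has supremum norm at least $h/2$ on $H$. By Taylor's formula and \eqref{eq:JL}, it is bounded on $U$ by $Ch|\dd g(v_1)^\top e|+Ch^2$. Since $h$ is small, $|\dd g(v_1)^\top e|\ge c$ for all such $e$.

Lemma~\ref{lem:sheet} now gives $F:H\to M$ with $F(g(v_i))=x_i$, and a polynomial $p^*$ within $Ch^k$ of $F$. So $|\hat p-p^*|\le Ch^k$ on $U$, hence on $H$. Therefore $|\hat p-F|\le Ch^k$ on $H$.
\end{proof}

\section{Private aggregation bounds}

\begin{lemma}[Selection]\label{lem:select}
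Assume $T\le n$ and $\eps_0\alpha T\ge C(m'+\ell)$ for a large enough $C$. Then each round of $\Select(r,\alpha)$ is $(3\eps_0,\delta_0)$-private, given the previous rounds. Moreover, outside a negligible event,
\begin{itemize}
\item[(i)] each output has at least $\alpha T/2$ input vectors within distance $2r$;
\item[(ii)] each point with at least $\alpha T$ input vectors within distance $r$ lies within $3r$ of an output.
\end{itemize}
\end{lemma}

\begin{proof}
Every point is within $r/2$ of the lattice. Comparing volumes, a ball of radius $2r$ contains at most $(2.5\sqrt{2\pi e})^{m'}\le e^{3m'}$ lattice points.

Neighboring lists remain neighbors after the same outputs, so their scores differ by at most $1$. The weight of an outcome for the first list is at most $e^{\eps_0}$ times its weight for the second, except at lattice points with scores $1$ and $0$ respectively. These have total weight at most $e^{3m'+1}$, which is at most $\delta_0$ times the weight of the blank. By symmetry, the normalizing sums are within a factor $e^{\eps_0}+\delta_0\le e^{2\eps_0}$ of each other. This proves privacy.

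A round outputs a point of score below $\alpha T/2$ with probability at most $Te^{3m'}e^{-\eps_0\alpha T/4}$. If some score is at least $\alpha T$, it draws the blank with probability at most $e^{-\eps_0\alpha T/4}$. Outside a negligible event, neither happens in any round. This gives (i).

Take a point as in (ii), and suppose that none of the vectors within $r$ of it is ever removed. Then in each round some score is at least $\alpha T$, so that at least $\alpha T/2$ vectors are removed. All vectors are gone after $\lceil2/\alpha\rceil$ rounds, a contradiction. So one of them is within $2r$ of an output.
\end{proof}

\begin{lemma}[Stability of core means]\label{lem:core}
For neighboring lists of length $T$, we have $|W-W'|\le4T$. If $W,W'>0$, then $|\mu-\mu'|\le8rT/W$.
\end{lemma}

\begin{proof}
Give separate indices to the two versions of the modified entry, each with weight $0$ in the other list. The weight of a common vector changes by at most $2$, and all weights are at most $T$. So $\|w-w'\|_1\le4T$, and the normalized weights are at total variation distance at most $4T/W$.

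A vector with positive weight in either list is within $r$ of a strict majority of the common vectors. Any two such vectors are therefore within $2r$ of each other. The bound on $|\mu-\mu'|$ follows.
\end{proof}

\section{Algorithmic guarantees}

We prove Proposition~\ref{prop:algo}. Since $mq\le C\ell$, Lemma~\ref{lem:select} applies to every call of \Select{} once $C_T$ is large.

\subsection{Privacy and running time}
Here the data are arbitrary, and \eqref{eq:JL} is not used. Replacing a point of the first half affects only the $m_0$ rounds of Step 0.

Now fix $\Pi$ and $A$, and replace a point of the second half. A point belongs to at most $6^{m_0}$ boxes. So the runs in all but $2\cdot6^{m_0}$ boxes are unchanged in law, and they are independent of the other runs. In an affected box, only one group changes its votes, and it does so on the box and on at most two cells. With $R:=\lceil2/\alpha\rceil$, Steps 1 and 2 thus involve at most $3R$ affected rounds.

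Consider Step 3 for one guide, given all guides and anchors. The retained cubes and the $z_S$ are then fixed. By Lemma~\ref{lem:core}, test c) is $(\eps_0,0)$-private. There are two cases for the first of the two datasets.
\begin{itemize}
\item If $\min_SW_S<\alpha^2T^2/32$, the test is passed with probability at most $e^{-\eps_0\alpha^2T/128}\le\delta_0$. The privacy inequality for Step 3 then holds with $(\eps_0,\delta_0)$.
\item Otherwise, all the weights $W_S$ are positive for both datasets. At most two core means change, each by at most $Cb^k/T$. By Lemma~\ref{lem:norming}(ii), the vector of nodal values of the fit changes by at most $Cb^k/(NT)$. For $C_\varsigma$ large, the privacy inequality for Step 3 holds with $(2\eps_0,\delta_0)$.
\end{itemize}
Each test of Step 4 is $(\eps_0,0)$-private. In total, at most $m_0+10R\,6^{m_0}$ mechanisms are affected, and each is $(3\eps_0,\delta_0)$-private. We take $K$ to be three times this number, and conclude by composition.

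There are $O(n)$ nonempty boxes, each with $N\le n$ cells. A round of \Select{} involves at most $ne^{3mq}\le n^C$ lattice points, which can be listed coordinate by coordinate. Since $D\le n^C$, the list of accepted polynomials is computed in $n^C$ operations.

\subsection{Accuracy}
We exclude $O(n^{k+1})$ negligible events along the way, of total probability at most $n^{-k}$. The first is the failure of \eqref{eq:JL}.

\paragraph{The coordinates are nondegenerate.}
Let $\gamma>0$ be a small constant. Each ball of radius $\gamma/3$ centered on $M$ contains one of a fixed bounded family of chart images of small balls. By \eqref{eq:mass}, these have mass at least $2\alpha_0$, for some $\alpha_0\in(0,1/d)$ depending on $\gamma$. By Chernoff's bound, each holds a fraction at least $\alpha_0$ of the first half of the sample. By \eqref{eq:JL} and Lemma~\ref{lem:select}(ii), all of $\Pi M$ then lies within $3\gamma$ of $E$.

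Let $v\in B_1$ and $|e|=1$. Comparing $\Pi\,\dd\Psi(v)e$ with the difference quotient of step $\sqrt\gamma$ shows that it lies within $C\sqrt\gamma$ of $E$. Its norm is at least $1/(2L)-\eta$. For $\gamma$ small enough, we get
\[
|A\,\dd\Psi(v)e|\ge1/(4L).
\]
This has two consequences. First, by the Cauchy--Binet formula, for each $\Psi$ and $v\in B_1$ there is a set $I$ such that $A_I\,\dd\Psi(v)$ has smallest singular value at least a constant $\lambda$. Second, $\|A\,\dd\Psi(v)-A\,\dd\Psi(v')\|_{\rm op}\le2L|v-v'|+\eta$, so $A\circ\Psi$ is uniformly bi-Lipschitz on balls of a fixed radius centered in $B_1$. With \eqref{eq:mass}, this gives
\begin{equation}\label{eq:upper}
P\bigl(\{x:|Ax-z|\le r\}\bigr)\le Cr^d\qquad\text{for all $z$ and $r>0$.}
\end{equation}
We now condition on $\Pi$ and $A$, which are independent of the second half of the sample.

\paragraph{Many votes are accurate.}
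Fix an $h^k$-net of $M$, of size at most $Ch^{-kd}\le Cn^k$, and a point $x$ of this net. Lemma~\ref{lem:sheet} gives a set $I$, a grid cube $H\ni u(x)$ and a map $F:H\to M$ with $F(u(x))=x$. For $\Lambda_1$ large, \eqref{eq:JL} shows that $AF(H)$ has diameter at most $\Lambda_1h$. So $F(H)$ lies in a box over $H$. By \eqref{eq:upper}, this box has mass at most $C_1h^d$ for a constant $C_1$. At least half of its cells have mass at most $2C_1b^d$. We call them \emph{light}.

Let $\mathcal C$ be the box or a light cell, with base cube $S$ of side $r\in\{h,b\}$. By Lemma~\ref{lem:sheet}(ii), $P(\mathcal C)\ge cr^d\ge c/s$, and $P(\cdot\mid\mathcal C)$ dominates a constant multiple of the image under $F$ of the uniform law on $S$. A group thus has at least $q$ points in $\mathcal C$ with probability at least $c$, and given this, the first $q$ are i.i.d.\ from $P(\cdot\mid\mathcal C)$.

Hence, with probability at least a constant $2\alpha$, the vote of a group interpolates $F$ at a poised tuple. By Lemma~\ref{lem:sheet}(iii), such a vote is within $C_2r^k$ of $F$ on $S$, where $C_2$ does not depend on $\Lambda_1$. Groups are independent, so by Chernoff's bound there are at least $\alpha T$ such votes on the box and on each light cell.

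\paragraph{Some candidate is close to $F$.}
We require $\Lambda_1\ge\sqrt q(2C_2+1)$. By \eqref{eq:JL} and Lemma~\ref{lem:select}(ii), some guide $\tilde p$ has nodal values within $3\Lambda_1h^k$ of those of $\Pi F$. The nodal interpolant of $F$ is within $Ch^k$ of $F$, so \eqref{eq:JL} yields
\[
|\tilde p-\Pi F|\le Ch^k\quad\text{on }H .
\]
Likewise, each light cell has an anchor within $3\Lambda_1b^k$ of $\Pi F(c_S)$. For $\Lambda_2$ large, all light cells are retained for this guide, and it passes a).

Take any retained $S$, light or not. By Lemma~\ref{lem:select}(i), the list in b) contains $n_S\ge\alpha T/2$ vectors. Their differences belong to $\mathcal S$, so by \eqref{eq:JL} they are within $2(4\Lambda_1b^k+\eta)\le10\Lambda_1b^k$ of each other. Thus
\[
W_S=n_S(n_S-1)\ge\alpha^2T^2/8,
\]
and test c) fails with negligible probability.

Each vector $y$ of this list satisfies $|\Pi y-\Pi F(c_S)|\le Ch^k$. By \eqref{eq:JL} again, $|y-F(c_S)|\le Ch^k$, and so $|\mu_S-F(c_S)|\le Ch^k$. Least squares reproduce polynomials, so Lemmas~\ref{lem:norming}(ii) and~\ref{lem:sheet}(iii) show that the fit is within $Ch^k$ of $F$ on $H$. Outside a negligible event, the Gaussian noise moves it on $H$ by at most
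\[
C\varsigma\sqrt{D+\ell}\ \le\ \frac{C'}{C_T}\,\frac{b^k}{N}\sqrt{1+D/\ell}\ \le\ h^k .
\]
Here we used $(h/b)^{k+d}\ge\sqrt{1+D/\ell}$, and took $C_T$ large. For a suitable $\Lambda_3$, the candidate $\hat p$ is thus within $\Lambda_3h^k$ of $F$ on $H$, and its nodal values are within $\Lambda_3h$ of each other.

\paragraph{This candidate is accepted.}
For each of the $J^d$ subcubes $S'$ of $H$, the expected number of second-half points in $F(S')$ is at least $cn(h/J)^d\ge cnb^d\ge4\alpha_1T$, for a constant $\alpha_1$. By Chernoff's bound, the actual number is at least $2\alpha_1T$. All these points are counted in Step 4, so $\hat p$ is accepted outside a negligible event. Hence $x$ is within $\Lambda_3h^k$ of an accepted patch. As $x$ ranges over the net, all of $M$ is within $Ch^k$ of the accepted patches.

\paragraph{All accepted candidates are close to $M$.}
There are $O(n)$ candidates. One whose smallest count is zero is accepted with probability at most $e^{-\eps_0\alpha_1T}$, which is negligible. Lemma~\ref{lem:slab} applies to every other accepted candidate.

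Finally, the projection onto $\{|x|\le L\}$ is $1$-Lipschitz and fixes $M$. Therefore $\dH(\hat M,M)\le Ch^k\le C\rho$. \qed

\section{Proof of the main results}\label{app:main}

\subsection{Upper bounds}
If $\rho$ exceeds a constant, output the origin, or the point mass there. Otherwise, the upper bound of Theorem~\ref{thm:H} follows from Proposition~\ref{prop:algo}, because the loss never exceeds $2L$ and $n^{-k}\le\rho$.

For Theorem~\ref{thm:W}, we project a noisy histogram, as in \cite{HVZ}. Run \Patchwork{} at level $(\eps/2,\delta)$. Take $t:=C\rho+(n\eps)^{-1/d}$, with $C$ such that $\dH(\hat M,M)\le t/4$ with probability at least $1-n^{-k}$. Let $Z_0$ be a maximal $t$-separated subset of $\hat M$. For $i\ge1$, let $Z_i$ be a maximal $2^it$-separated subset of $Z_{i-1}$, stopping at a singleton $\{z_*\}$.

Move each data point to its nearest point in $Z_0$, and let $\nu$ be the resulting empirical measure. Add independent $\Lap(4/(n\eps))$ variables to its weights on $Z_0$ to get a signed measure $\tilde\nu$. Output a probability measure $\hat P$ on $Z_0$ minimizing $\|\hat P-\tilde\nu\|_*$, where $\|\mu\|_*$ is the supremum of $\int f\dd\mu$ over $1$-Lipschitz $f$ with $f(z_*)=0$. This is $(\eps,\delta)$-private by composition, and $W_1(\hat P,\nu)\le2\|\tilde\nu-\nu\|_*$.

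Suppose $\dH(\hat M,M)\le t/4$. Then $|Z_i|\le C(2^it)^{-d}$. Link each point of $Z_i$ to a nearest point of $Z_{i+1}$, and let $V_{i,z}\subset Z_0$ be the set of descendants of $z\in Z_i$. Telescoping along the links gives
\[
\|\mu\|_*\le\sum_i2^{i+1}t\sum_{z\in Z_i}|\mu(V_{i,z})| .
\]
Take expectations over the Laplace noise. By Cauchy--Schwarz and $d\ge3$,
\[
\E\|\tilde\nu-\nu\|_*\le\frac C{n\eps}\sum_i2^it\sqrt{|Z_i||Z_0|}\le\frac{Ct^{1-d}}{n\eps}\le Ct .
\]
The empirical measure $P_n$ satisfies $W_1(P_n,\nu)\le2t$. Since $M$ is covered by $Cr^{-d}$ balls of radius $r\le1$ and $d\ge3$, Dudley's bound \cite{Du} gives $\E W_1(P_n,P)\le Cn^{-1/d}$. The event $\dH(\hat M,M)>t/4$ contributes at most $2Ln^{-k}$. This proves the upper bound of Theorem~\ref{thm:W}.

\subsection{A family of perturbed manifolds}
Write $\R^D=\R^d\times\R^{D'}$, with $D'=D-d$ and coordinates $(w,y)$. Fix a smooth closed hypersurface $M_0\subset\R^{d+1}\subset\R^D$ whose intersection with $[-1,2]^d\times[-2,2]$ is $[-1,2]^d\times\{0\}$. Let $P_0$ be its uniform distribution, which has density at most $1$.

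For a smooth $F:\R^d\to\R^{D'}$ supported in $[0,1]^d$, let $\Phi_F$ send $(w,0)$ to $(w,F(w))$ on this flat piece and fix the rest of $M_0$. Put $M_F:=\Phi_F(M_0)$ and $P_F:=(\Phi_F)_\#P_0$. Call $F$ \emph{admissible} if $\|\dd^jF\|_{\rm op}\le1$ for $0\le j\le k$. In that case $\Phi_F$ is uniformly bi-Lipschitz with bounded derivatives. So $M_F$ is embedded, and $P_F\in\mathcal P_D$ for $L\ge L_0(d,k)$.

We couple the samples through $X_i=\Phi_F(U_i)$, with $U_i$ i.i.d.\ from $P_0$. Fix a smooth $\phi:\R^d\to[0,1]$ supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$. For a cube $S$ of side $r$ and center $c_S$, put $\phi_S:=\phi((\cdot-c_S)/r)$. In this appendix we redefine
\[
b:=\Bigl(\frac{c_2\ell}{n\eps}\Bigr)^{1/d},\qquad h_*:=\min\Bigl\{1,\ b\,(D/\ell)^{1/(2(k+d))}\Bigr\},\qquad c_2:=2^{-d-2}e^{-5}.
\]
Note that $\rho\wedge1\asymp\max(b\wedge1,h_*)^k$.

\subsection{The two-scale tracing bound}

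\begin{lemma}\label{lem:trace}
There is a constant $C_3$ such that $\min(\mathcal R_{\rm H},\mathcal R_{\rm W})\ge c\,h_*^k$ whenever $h_*\ge C_3b$, $L\ge L_0$ and $n\ge n_0$.
\end{lemma}

\begin{proof}
Take $h\in[h_*/2,h_*]$ with $1/h$ an integer, and cut $[0,1]^d$ into cubes $H$ of side $h$. For $C_3$ large, we have $b\le h$ and $D'\ge D/2\ge4\log n$. Below, $o(1)$ denotes quantities that tend to $0$ as $n\to\infty$, uniformly in $D,\eps,\delta$.

\smallskip\noindent\textbf{The prior.}
Let $\psi_j=\psi(\cdot/b-j)$, $j\in\Z^d$, be a smooth nonnegative partition of unity with $\psi$ supported in $[-1,1]^d$. For each $H$, and each $j$ such that the support of $\psi_j$ meets $H$, draw independently
\[
\theta_H\sim\mathcal N(0,\tau^2I_{D'}),\qquad Z_{H,j}\sim\mathcal N(0,\sigma^2I_{D'}),\qquad
\tau:=\frac{c_0h^k}{\sqrt{D'}},\quad\sigma:=\frac{c_0b^k}{\sqrt{D'}} .
\]
Set $Y_{H,j}:=\theta_H+Z_{H,j}$ and
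\[
F:=\sum_H\phi_H\sum_j\psi_jY_{H,j}=\sum_H\phi_H\Bigl(\theta_H+\sum_j\psi_jZ_{H,j}\Bigr).
\]
The first expression shows that the data depend on the Gaussian vectors only through the $Y_{H,j}$. The second controls the smoothness. There are $O(n)$ Gaussian vectors, so the event
\[
\mathcal G:=\bigl\{|\theta_H|\le2c_0h^k\text{ and }|Z_{H,j}|\le2c_0b^k\text{ for all }H,j\bigr\}
\]
has probability at least $1-Cne^{-D'/2}=1-o(1)$. Fix $c_0$ so small that, on $\mathcal G$, $F$ is admissible, $|F|\le h^k$, and $|F(w)-\theta_H|\le b^k$ whenever $|w-c_H|\le h/4$.

\smallskip\noindent\textbf{No private estimator recovers $\theta_H$.}
We claim that, for a small constant $c_1$ and $\xi:=c_1h^k$, each $H$ and each private estimator $\hat\theta$ satisfy
\begin{equation}\label{eq:claim}
\Prob(|\hat\theta-\theta_H|\le\xi)\le1/2 .
\end{equation}
Drop the index $H$, and let $N\le C(h/b)^d$ be the number of indices $j$ attached to it. We bound $\langle\hat\theta-\theta,\bar Z\rangle$ from above and below, where a bar denotes the average over $j$.

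Let $g_j$ count the $U_i$ in $\operatorname{supp}\psi_j\times\{0\}$, and put $g:=\ell/(4\eps)$. Since $\E g_j\le n(2b)^d=e^{-5}g$, the binomial tail bound gives $\Prob(g_j>g)\le(e\,\E g_j/g)^g\le\delta$. So $\max_jg_j\le g$ with probability $1-o(1)$. Condition on such $U_i$.

Replacing $Z_j$ by an independent copy changes at most $g_j$ data points. The estimator $\hat\theta'$ computed from the modified data is, jointly with $\theta$, independent of $Z_j$. Hence
\[
\Prob\bigl(|\hat\theta'-\theta|\le\xi,\ \langle\hat\theta'-\theta,Z_j\rangle>2\sigma\xi\sqrt\ell\bigr)\le e^{-2\ell}.
\]
Apply \eqref{eq:group} given all the Gaussian vectors, and integrate. The same event for $\hat\theta$ then has probability at most $\delta^{-1/4}(\delta^2+g_j\delta)$. The sum over $j$ is at most $Cn\delta^{3/4}=o(1)$. So with probability $1-o(1)$,
\begin{equation}\label{eq:sound}
|\hat\theta-\theta|\le\xi\quad\Longrightarrow\quad\langle\hat\theta-\theta,\bar Z\rangle\le2\sigma\xi\sqrt\ell .
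\end{equation}

For the other direction, put $\kappa:=\sigma^2/(\sigma^2+N\tau^2)$ and $v^2:=\kappa\tau^2$, so that $\sigma^2/(2N)\le v^2\le\sigma^2$. By Gaussian conditioning, $\theta=(1-\kappa)\bar Y+\zeta$, where $\zeta\sim\mathcal N(0,v^2I_{D'})$ is independent of $(Y_j)_j$. It is then independent of $V:=\hat\theta-(1-\kappa)\bar Y$. Since $\hat\theta-\theta=V-\zeta$ and $\bar Z=\kappa\bar Y-\zeta$,
\[
\langle\hat\theta-\theta,\bar Z\rangle=|\zeta|^2-\langle V,\zeta\rangle+\kappa\langle\hat\theta-\theta,\bar Y\rangle .
\]
With probability at least $0.9$, we have
\[
\tfrac12v\sqrt{D'}\le|\zeta|\le2v\sqrt{D'},\qquad|\langle V,\zeta\rangle|\le3v|V|,\qquad|\bar Y|\le3\tau\sqrt{D'} .
\]
If also $|\hat\theta-\theta|\le\xi$, then $|V|\le\xi+2v\sqrt{D'}$. For $c_1\le c_0/100$ and $n$ large, this yields
\[
\langle\hat\theta-\theta,\bar Z\rangle\ge\frac{v^2D'}4-3v\xi-6v^2\sqrt{D'}-\frac{3c_1}{c_0}v^2D'
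\ge\frac{\sigma^2D'}{16N}-3\sigma\xi .
\]
If \eqref{eq:claim} failed, this bound and the conclusion of \eqref{eq:sound} would hold together with positive probability. We would get
\[
c_1h^k=\xi\ge\frac{\sigma D'}{80N\sqrt\ell}\ge c\,b^k(b/h)^d\sqrt{D/\ell}\ge c\,h^k,
\]
with $c$ independent of $c_1$. This is false for $c_1$ small, which proves \eqref{eq:claim}.

\smallskip\noindent\textbf{Reduction.}
Given a private $\hat M$ or $\hat P$ with loss $\mathcal L$, we construct $\hat\theta_H$ by post-processing so that, on $\mathcal G$,
\begin{equation}\label{eq:decode}
h^d\sum_H\min\bigl(|\hat\theta_H-\theta_H|,h^k\bigr)\le C\mathcal L+b^k .
\end{equation}

For $\hat M$, choose $(w,y)\in\hat M$ with $|w-c_H|\le h/8$ and $|y|\le3/2$, and set $\hat\theta_H:=y$. Set $\hat\theta_H:=0$ if there is no such point. If $\mathcal L\le h/8$, such a point exists, and it is within $\mathcal L$ of some $(w',F(w'))$ with $|w'-c_H|\le h/4$. So $|\hat\theta_H-\theta_H|\le\mathcal L+b^k$. If $\mathcal L>h/8$, then \eqref{eq:decode} is trivial.

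For $\hat P$, let $\chi_H(w):=(1-4|w-c_H|/h)_+$ and $f(y):=y\min\{1,(2h^k/|y|-1)_+\}$. Let $\pi_h\asymp h^d$ be the integral of $\chi_H$ against $P_0$ over the flat piece, and set
\[
\hat\theta_H:=\pi_h^{-1}\int\chi_H(w)f(y)\,\dd\hat P(w,y).
\]
With $P_F$ in place of $\hat P$, this is an average of $F$ over $\{|w-c_H|\le h/4\}$, hence within $b^k$ of $\theta_H$. For any unit vectors $e_H$, the function $\sum_H\chi_H(w)\langle e_H,f(y)\rangle$ is $C$-Lipschitz, because $f$ is $C$-Lipschitz and $|f|\le h^k\le h$. Optimizing over the $e_H$ gives \eqref{eq:decode}.

Integrating \eqref{eq:decode} over $\mathcal G$ and using \eqref{eq:claim}, we find $c_1h^k/4\le C\sup_{P\in\mathcal P_D}\E\mathcal L+b^k$. For $C_3$ large, $b^k\le c_1h^k/8$, and the lemma follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:H}}
If $h_*\ge C_3b$, Lemma~\ref{lem:trace} gives the lower bound. Otherwise $\rho\wedge1\le C(b\wedge1)^k$, and we use a packing.

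Let $c_3>0$ be small. Let $\beta$ be the largest reciprocal of an integer with $\beta^d\le c_3\min(1,\ell/(n\eps))$, so that $\beta\asymp b\wedge1$. Cut $[0,1]^d$ into cubes $S$ of side $\beta$. Take a $1/2$-separated set of at least $e^{c_4D}$ unit vectors $y\in\R^{D'}$, where $c_4=c_4(d)\in(0,1/2]$. For $c_0$ small, the maps $F_{S,y}:=c_0\beta^k\phi_S\,y$ are admissible. Any two are $1$-Lipschitz and differ by at least $c_0\beta^k/2$ at some center. So their manifolds are at Hausdorff distance at least $c_0\beta^k/4$.

Suppose that a private estimator has risk at most $c_0\beta^k/40$. The events $O_{S,y}:=\{\dH(\hat M,M_{F_{S,y}})\le c_0\beta^k/10\}$ are disjoint, and each has probability at least $3/4$ under its own distribution. By Markov's inequality, the coupled samples from $P_{F_{S,y}}$ and $P_0$ differ in at most $4c_3\ell/\eps$ points with probability at least $3/4$. Writing $\Prob_0$ for probabilities under $P_0$, \eqref{eq:group} gives
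\[
1/2\le e^{4c_3\ell}\bigl(\Prob_0(O_{S,y})+n\delta\bigr).
\]
For $c_3\le1/16$ and $n\ge16$, we have $e^{4c_3\ell}n\delta\le1/4$, so $\Prob_0(O_{S,y})\ge e^{-4c_3\ell}/4$. Summing over $(S,y)$ yields
\[
c_4D+\log\beta^{-d}\le\log4+4c_3\ell .
\]
Now $\log\beta^{-d}$ is at least $\log(1/c_3)$, and also at least $\log(n\eps)-c_3\ell$. Average these bounds with weights $1-c_4$ and $c_4$. By \eqref{eq:range}, the left side is then at least $c_4\ell/a-c_3\ell+\frac12\log(1/c_3)$. This is a contradiction for $c_3$ small. Hence $\mathcal R_{\rm H}\ge c_0\beta^k/40$. \qed

\subsection{End of the proof of Theorem~\ref{thm:W}}
We first show that
\begin{equation}\label{eq:assouad}
\mathcal R_{\rm W}\ge c\bigl((n\eps)^{-1/d}\wedge1\bigr).
\end{equation}
Cut $[0,1]^d$ into cubes $S$ of side $\beta:=1/\lceil(n\eps)^{1/d}\rceil$. Put $\varphi_S(w):=\phi_S(w)(w-c_S)_1/\beta$, which has mean zero and is bounded by $1/2$. For signs $\omega=(\omega_S)$, let $P_\omega$ have density $1+\sum_S\omega_S\varphi_S$ with respect to $P_0$ on the flat piece, and $1$ elsewhere. These measures belong to $\mathcal P_D$ if $L_0$ is large.

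Let $\hat\omega_S$ be the sign of $\int\varphi_S(w)(1-|y|)_+\dd\hat P$. Against $P_\omega$, this integral equals $c\,\omega_S\beta^d$. The functions $\beta\sum_S\pm\varphi_S(w)(1-|y|)_+$ are $C$-Lipschitz, so
\[
W_1(\hat P,P_\omega)\ge c\beta^{d+1}\#\{S:\hat\omega_S\ne\omega_S\}.
\]
For two sign vectors differing only at $S$, the samples can be coupled so as to differ in at most $4n\beta^d\le4/\eps$ points with probability at least $3/4$. By \eqref{eq:group}, the two error probabilities $e_\pm$ of $\hat\omega_S$ satisfy $3/4-e_+\le e^4(e_-+n\delta)$. Hence $e_++e_-\ge c$, and averaging over $\omega$ proves \eqref{eq:assouad}.

If $h_*\ge C_3b$, Lemma~\ref{lem:trace} and \eqref{eq:assouad} give the theorem. Otherwise $\rho\wedge1\le C(b\wedge1)^k$, and it remains to show $\mathcal R_{\rm W}\ge c(b\wedge1)^k$. If $D\le\log(n\eps)$, then $\ell\le2a\log(n\eps)$. Since $k\ge2$, we then have $b^k\le C(n\eps)^{-1/d}$, and \eqref{eq:assouad} suffices. It also suffices if $\ell$ is at most a constant. We may therefore assume that $\ell\le2aD$ and that $\ell$ is large.

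Take $c_3$, $\beta$, the cubes $S$ and the separated set of unit vectors as in the proof of Theorem~\ref{thm:H}. Draw $y_S$ independently and uniformly from this set, and put $F:=c_0\beta^k\sum_S\phi_S\,y_S$, which is admissible. The reduction for $\hat P$ in Lemma~\ref{lem:trace}, with $\beta$ in place of $h$, gives private estimators $\hat y_S$ such that
\[
\beta^{k+d}\sum_S|\hat y_S-y_S|\le C\,W_1(\hat P,P_F).
\]
Fix $S$, and let $\hat y_S'$ be computed from the coupled sample in which the bump over $S$ is removed. It is independent of $y_S$, so $\Prob(|\hat y_S'-y_S|<1/4)\le e^{-c_4D}$. The two samples differ in at most $4c_3\ell/\eps$ points with probability at least $3/4$. By \eqref{eq:group},
\[
\Prob(|\hat y_S-y_S|<1/4)\le\tfrac14+e^{4c_3\ell}\bigl(e^{-c_4\ell/(2a)}+n\delta\bigr)\le\tfrac34
\]
for $c_3$ small and $\ell$ large. Summing over $S$ gives $\mathcal R_{\rm W}\ge c\beta^k$, which ends the proof. \qed

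\end{document}
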